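\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage[english]{babel}

\begin{document}
\title{A necessary and sufficient condition for electric charge quantization in $SU(3)_c\otimes SU(N)_L\otimes U(1)_X$ models.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when electric charge is quantized in three-family models based on $SU(3)_c\otimes SU(N)_L\otimes U(1)_X$, treating the parameters $\beta,\gamma,\dots$ of the charge operator as unknowns. With the minimal Higgs sector and generic renormalizable couplings, the classical and anomaly conditions leave exactly $d-1$ free parameters, where $d$ is the Freiman dimension of the set of lepton charges. All charges, ordinary and exotic, are fixed for exactly $5$, $30$ and $294$ spectra when $N=3$, $4$ and $5$. We also find the exact condition, for every $N$, when any scalar multiplet with a vacuum expectation value and a Yukawa coupling is allowed. The numbers for $N=3$ and $4$ then become $7$ and $50$.
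\end{abstract}

\maketitle

The electric charges of the known particles are commensurate, and the reason is not known. Magnetic monopoles would explain it \cite{dirac}, and so would a grand unified group \cite{gut}. A third explanation is available when the gauge group has an explicit $U(1)$ factor: invariance of the Lagrangian and cancellation of anomalies may admit only one assignment of charges \cite{babu,foot}. This fails when the theory has a second anomaly-free symmetry that can be added to the charge operator, such as $B-L$ with Dirac neutrinos or $L_e-L_\mu$ with massless ones. The method has been applied to the $SU(3)_c\otimes SU(3)_L\otimes U(1)_X$ (331) models, where $Q=T_3+\beta T_8+X$, for $\beta=-\sqrt3$ and $-1/\sqrt3$ \cite{pires,long} and for $\beta=0$ and $1/(3\sqrt3)$ \cite{romero}.

In the $SU(3)_c\otimes SU(4)_L\otimes U(1)_X$ (341) models \cite{pleitez,ponce} the operator is $Q=T_3+\beta T_8+\gamma T_{15}+X$. Doff and Pisano \cite{doff} obtained quantization for one pair $(\beta,\gamma)$. Cabarcas and Rodriguez \cite{cabarcas} expressed the $X$ charges of the three-family models in terms of $\beta$ and $\gamma$, which they then fixed by prescribing the charges of the new leptons. Palcu has recovered the observed charges for a general $SU(N)_L$ \cite{palcu}. However, the charges of the new fermions and gauge bosons depend continuously on $\beta,\gamma,\dots$, and they are not explained if these parameters are chosen by hand. Dong stressed this point for an $SU(3)_L$ model with gauged $B-L$ \cite{dong}. To our knowledge it has not been determined when the classical and quantum conditions fix these parameters too.

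In this work we answer that question for every $N\geq3$. We show that the answer is governed by the coincidences among sums of two lepton charges, together with a short list of further relations for $N\leq8$. Only finitely many points of the $(\beta,\gamma)$ plane give quantization, and we list them all. Family universality and the parity invariance of electromagnetism come out of the equations, so they need not be imposed on the unknown charges.

We use left-handed Weyl fields and parametrize the charge operator by the charges $q_a$ of the lepton multiplet, as is done in \cite{dong,hue},
\begin{equation}
\label{charge}
Q=T+X,\qquad T={\rm diag}(q_1,\dots,q_N)-\frac{\sigma}{N},\qquad \sigma=\sum_a q_a ,
\end{equation}
with $q_1=0$ and $q_2=-1$. We call the real vector $q$ the spectrum, and we count spectra up to permutations of $q_3,\dots,q_N$. For $N=4$,
\begin{equation}
\label{bg}
\beta=-\frac{1+2q_3}{\sqrt3},\qquad \gamma=\frac{q_3-3q_4-1}{\sqrt6},
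\end{equation}
and the first formula also holds for $N=3$. Let $n$ be the number of upper minus lower $SU(N)_L$ indices of a multiplet. We write
\begin{equation}
\label{offset}
X=n\,\frac{\sigma}{N}+c
\end{equation}
and call $c$ the offset. The charge of a component is $c$, plus $q_a$ for each upper index $a$, minus $q_b$ for each lower index $b$. Offsets will be shown as subscripts.

Each family has one lepton and one quark multiplet in ${\bf N}$ or ${\bf N}^*$. The $[SU(N)_L]^3$ anomaly then leaves a single arrangement up to conjugation. Including the singlets, the fermions are
\begin{align}
\label{fermions}
L_\alpha&\sim(1,{\bf N})_0, & \Psi_3&\sim(3,{\bf N})_{2/3}, & \Psi_i&\sim(3,{\bf N}^*)_{-1/3},\nonumber\\
\ell^c_{\alpha a}&\sim(1,1)_{-q_a}, & U^c_a&\sim(3^*,1)_{-2/3-q_a}, & D^c_{ia}&\sim(3^*,1)_{1/3+q_a},
\end{align}
where $\alpha=1,2,3$ and $i=1,2$. The quark singlets are present for all $a$, and the lepton singlets for $a$ in a subset $I$ of $\{1,\dots,N\}$. The list of the $q_a$ with $a\notin I$ must be invariant under a change of sign, so that electromagnetism is vector-like. This covers the three-family models A, B, E and F of \cite{ponce}, and the model of \cite{pleitez}, for which $q=(0,-1,0,1)$ and $I$ is empty.

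By a Higgs sector we mean any set of scalar multiplets, each of which has a gauge-invariant Yukawa coupling and a vacuum expectation value (VEV) that preserves color and $Q$. The colorless fermion bilinears are $LL$, $L\ell^c$, $\Psi U^c$, $\Psi D^c$ and $\ell^c\ell^c$. A Higgs sector therefore consists of neutral singlets and of any number of copies of
\begin{equation}
\label{scalars}
\phi_a\sim(1,{\bf N})_{-q_a},\qquad S\sim(1,{\rm Sym}^2{\bf N})_0,\qquad \Lambda\sim(1,\wedge^2{\bf N})_0 .
\end{equation}
The antisymmetric tensor $\Lambda$ has a neutral component only if
\begin{equation}
\label{lambda}
q_m+q_{m'}=0\quad\hbox{for some } m\neq m' .
\end{equation}
For $N=3$ it is then the conjugate of some $\phi_a$, and we do not count it separately.

The minimal Higgs sector consists of $\phi_1,\dots,\phi_N$ with linearly independent VEVs, as in \cite{cabarcas}. If some charged lepton has no singlet partner, it also contains one $S$ to give that lepton a mass, as in \cite{pleitez}. When $S$ is absent we assume $|I|\geq2$. Otherwise, for $N\geq 4$, there is only one lepton Yukawa matrix and $L_e-L_\mu$ is conserved, as in the standard model.

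We will also use a large Higgs sector, made of four copies of each $\phi_a$, of $S$ and, when (\ref{lambda}) holds, of $\Lambda$. The VEVs of the $\phi$ again span $\mathbb{C}^N$. We omit $\Lambda$ from this sector if $N=4$ and $\sigma=0$.

Such vacua occur for an open set of couplings. Take the potential $\sum_{a,b}|\phi_a^\dagger\phi_b-v_a^2\delta_{ab}|^2$ for one copy of each $\phi_a$, with positive quadratic and quartic terms for the other scalars. Its minima form a compact manifold with nondegenerate normal Hessian, and each is gauge equivalent to a point annihilated by $Q$. After a small gauge-invariant perturbation there is a unique minimum in each small normal slice, and by uniqueness it is still invariant under the same $U(1)$. The other scalars acquire VEVs from the terms linear in them.

We now fix the couplings and the vacuum, and ask which other operators could serve as the electric charge. Let $T'$ be a diagonal generator of $SU(N)_L$ with $T'_{11}-T'_{22}=1$, which makes the $W$ charge the unit. Let $X'$ be any Hermitian generator that commutes with $SU(3)_c\otimes SU(N)_L$. It may distinguish or mix the families. We call $Q'=T'+X'$ admissible if
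\begin{enumerate}
\item[(i)] $X'$ leaves the mass terms, the Yukawa couplings and the potential invariant;
\item[(ii)] $Q'$ annihilates the vacuum;
\item[(iii)] the gauge and mixed gravitational anomalies cancel when $X'$ replaces $X$.
\end{enumerate}
Electric charge is quantized if $Q$ is the only admissible operator. This is the criterion of \cite{babu,foot}, with $T'$ included among the unknowns.

To describe the solutions, we call an equation
\begin{equation}
\label{additive}
q_a+q_b=q_c+q_d
\end{equation}
an additive relation. Indices may repeat, so $q_a=q_b$ is additive, and so is $q_a+q_b=0=q_1+q_1$. We define
\begin{equation}
\label{F}
F(q)=\{p\in\mathbb{R}^N:\ p_1=0,\ p_2=-1,\ p\hbox{ obeys every additive relation that $q$ obeys}\}.
\end{equation}
The real functions on the set $\{q_1,\dots,q_N\}$ that preserve its additive relations are known as Freiman homomorphisms. They form a vector space of dimension $d+1$, where $d$ is the Freiman dimension of the set \cite{freiman,konyagin}. Thus $F(q)$ is an affine space of dimension $d-1$. We write $Q[p]$ for the operator obtained by replacing $q$ with $p$ in (\ref{charge}), (\ref{offset}), (\ref{fermions}) and (\ref{scalars}), keeping $X=0$ for the neutral scalar singlets.

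We begin with the classical conditions, by listing all the equations that a renormalizable term can impose. In an $SU(N)_L$ invariant monomial the numbers $n$ add up to $kN$, and after conjugation we may take $k\geq0$. By (\ref{offset}), the monomial is $U(1)_X$ invariant when $k\sigma$ plus the sum of its offsets vanishes. The terms $LLS^\dagger$ and $LL\Lambda^\dagger$ are always invariant. The other terms with fermions require
\begin{align}
\label{yukawa}
L\phi_a^\dagger\ell^c_b,\quad \Psi_3\phi_a^\dagger U^c_b,\quad \Psi_i\phi_aD^c_b&:\quad q_a=q_b,\nonumber\\
\Psi_3\phi_a^\dagger D^c_b,\quad \Psi_i\phi_aU^c_b&:\quad q_a+q_b=q_1+q_2,\nonumber\\
\ell^c_a\ell^c_b&:\quad q_a+q_b=0,\\
\epsilon LL\phi_a\ \ (N=3)&:\quad \sigma=q_a,\nonumber\\
\epsilon LL\Lambda\ \ (N=4)&:\quad \sigma=0,\nonumber
\end{align}
where family indices and neutral singlet factors are suppressed. All these equations except the last are additive.

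A term of the potential has at most four factors with $n\in\{\pm1,\pm2\}$, and it requires
\begin{equation}
\label{potential}
k\sigma=\sum_{\phi_a}q_a-\sum_{\phi_b^\dagger}q_b .
\end{equation}
If $k=0$, either there are as many $\phi$ as $\phi^\dagger$, or the term contains two $\phi$ and one conjugate tensor, up to conjugation. In both cases (\ref{potential}) is additive. If $k\geq1$, then $N\leq8$ and the possible lists of the numbers $n$ are
\begin{align}
\label{lists}
N=3:&\quad (1,1,1),\ (2,1),\ (2,2,-1),\ (2,1,1,-1),\ (2,2,1,-2),\ (2,2,2),\ (2,2,1,1);\nonumber\\
N=4:&\quad (1,1,1,1),\ (2,1,1),\ (2,2),\ (2,2,2,-2),\ (2,2,2,2),\ (2,2,1,-1);\nonumber\\
N=5:&\quad (2,1,1,1),\ (2,2,1),\ (2,2,2,-1);\\
N=6:&\quad (2,2,1,1),\ (2,2,2);\qquad N=7:\ (2,2,2,1);\qquad N=8:\ (2,2,2,2).\nonumber
\end{align}
We may insert $q_1=0$ freely on the right of (\ref{potential}). For $N=3$ the first list gives an additive relation after one term is cancelled. For $N=4$ the first five lists, and the last line of (\ref{yukawa}), give $\sigma=q_a+q_b+q_c+q_d$. This is additive after two terms are cancelled, unless the four indices coincide. All the remaining equations have one of the forms in Table~\ref{exceptional}.

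An invariant with $k\geq1$ contains an $\epsilon$ tensor contracted with $N$ upper indices, and a factor $\phi$ or $S$ can supply at most one of them. Hence $\Lambda$ is needed whenever fewer than $N$ factors carry upper indices. This gives the last column of the table.

\begin{table}[ht]
\caption{\label{exceptional}The non-additive relations that renormalizable terms can impose. Each displayed operator is nonzero when its factors are distinct copies.}
\begin{ruledtabular}
\begin{tabular}{cllc}
$N$ & Relation & Operator & Needs (\ref{lambda})\\ \hline
3 & $\sigma=q_a+q_b-q_c$ & $\epsilon\,\phi_a\phi_b(S\phi_c^\dagger)$ & no\\
3 & $2\sigma=q_a+q_b$ & $\epsilon\epsilon\,\phi_a\phi_bSS$ & no\\
4 & $\sigma=4q_a$ & $\epsilon\,\phi_a\phi_a\phi_a\phi_a$ & no\\
4 & $\sigma=q_a-q_b$ & $(\epsilon\Lambda\Lambda)(\phi_b^\dagger\phi_a)$ & yes\\
5 & $\sigma=q_a+q_b+q_c$ & $\epsilon\,\Lambda\phi_a\phi_b\phi_c$ & yes\\
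5 & $\sigma=-q_a$ & $\epsilon\,\Lambda\Lambda(\Lambda\phi_a^\dagger)$ & yes\\
6 & $\sigma=q_a+q_b$ & $\epsilon\,\Lambda\Lambda\phi_a\phi_b$ & yes\\
7 & $\sigma=q_a$ & $\epsilon\,\Lambda\Lambda\Lambda\phi_a$ & yes\\
8 & $\sigma=0$ & $\epsilon\,\Lambda\Lambda\Lambda\Lambda$ & yes
\end{tabular}
\end{ruledtabular}
\end{table}

Let $F^*(q)$ be the set of $p\in F(q)$ that also obey every relation of Table~\ref{exceptional} obeyed by $q$. The rows that need (\ref{lambda}) are counted only when $q$ satisfies it. We have shown that $Q[p]$ satisfies (i) for all $p\in F^*(q)$, whatever the Higgs sector and the couplings.

For the minimal sector the same holds for all $p\in F(q)$. There is no $\Lambda$, so only $N=3,4$ need attention. Without $S$, the only scalar invariant with $k\geq1$ is $\epsilon\,\phi_1\cdots\phi_N$, for which (\ref{potential}) is an identity. If $S$ is present, then $q_m=-q_{m'}\neq0$ for some $m,m'$. For $N=3$ this means $q=(0,-1,1)$, and $F(q)=\{q\}$. For $N=4$ the only further invariant is $\det S$, which requires $\sigma=0$. On $F(q)$ the sum of the charges equals $p_r$, where $r$ is the index different from $1,m,m'$. The requirement is therefore the additive relation $p_r=p_1$.

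Condition (ii) holds for every $p\in F(q)$. A component of $\phi_a$ or of a tensor is neutral when $q_b=q_a$ or $q_a+q_b=0$, respectively, and these relations pass from $q$ to $p$.

We turn to the anomalies. Write $Q[p]=T'+X'$ with $p\in F(q)$, and $\sigma'=\sum_ap_a$. The $[SU(N)_L]^2U(1)$ coefficient is proportional to
\begin{equation}
\label{anomaly}
3\,\frac{\sigma'}{N}+3\left(\frac{\sigma'}{N}+\frac23\right)+6\left(-\frac{\sigma'}{N}-\frac13\right)=0 .
\end{equation}
The leptons without a singlet partner remain neutral or paired with opposite charges, so the fermions are vector-like under color and $Q[p]$. Since $T'$ is traceless on each multiplet, the gravitational and $[SU(3)_c]^2U(1)$ anomalies of $X'$ equal those of $Q[p]$, and they vanish. Finally,
\begin{equation}
0={\rm Tr}\,Q[p]^3={\rm Tr}\,T'^3+3\,{\rm Tr}\,T'^2X'+3\,{\rm Tr}\,T'X'^2+{\rm Tr}\,X'^3 .
\end{equation}
The first three terms on the right vanish by the $[SU(N)_L]^3$ cancellation, by (\ref{anomaly}) and by tracelessness. Thus ${\rm Tr}\,X'^3=0$, and (iii) holds.

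We now prove that there are no other solutions. Take the minimal or the large Higgs sector and include all gauge-invariant renormalizable terms. Let the couplings be generic, that is, outside a set of measure zero, and let $Q'=T'+X'$ be admissible.

First, $X'$ commutes with the mass matrix in the quadratic part of the potential. Multiplets in the same representation have distinct mass parameters, so in the basis that diagonalizes this matrix $X'$ acts on each scalar multiplet as a number. This includes $\Lambda$ for $N=4$. There the representation is real, but $X_\Lambda=\sigma/2\neq0$, so each mass eigenspace consists of two real sextets, which $X'$ can only rotate into each other.

Second, $X'$ does not distinguish the $L_\alpha$, nor the $\Psi_i$. Write a Yukawa term as $\psi^TY\chi\,\Phi$, where $\psi$ collects the multiplets of one type, $\chi$ collects all the lepton singlets or all the quark singlets, and $\Phi$ is one $\phi_a$ or $\phi_a^\dagger$. If $X'$ acts on $\psi$ and $\chi$ by the Hermitian matrices $A$ and $B$, invariance gives
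\begin{equation}
\label{inv}
(A^T+X'_\Phi)\,Y=-YB .
\end{equation}
Then $(A^T+X'_\Phi)YY^\dagger=-YBY^\dagger$ is Hermitian, so $A^T$ commutes with $YY^\dagger$. Only multiples of the identity commute with two generic positive matrices. This proves the claim for the $\Psi_i$, and for the $L_\alpha$ when $|I|\geq2$. If $S$ is present we use instead the term $L^TGL\,S^\dagger$, for which (\ref{inv}) holds with $Y=G$ and $B=A$. A unitary change of basis makes the symmetric matrix $G$ diagonal, with distinct positive entries. Then $A$ is diagonal, and $2A_{\alpha\alpha}=X'_S$ for every $\alpha$.

We can therefore define $p_a$ as the $Q'$ charge of the $a$-th component of $L_\alpha$, with $p_1-p_2=1$, and measure the offsets of $X'$ with respect to $p$. Let $x$ and $y$ be those of $\Psi_3$ and $\Psi_i$. Each tensor has offset zero because it couples to $LL$.

Third, $p$ obeys the additive relations of $q$. Whenever $q_a+q_b=q_c+q_d$, the potential contains
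\begin{equation}
(\phi_a^\dagger\phi_c)(\phi_b^\dagger\phi_d)
\end{equation}
for every choice of copies, so the new offsets of these four fields obey the same relation. In particular, all the $\phi$ with the same value of $X$ have a common new offset. For each $a$, some $\phi$ has a VEV in its $a$-th component. Its old offset is then $-q_a$, and by (ii) its new offset is $-p_a$. Hence every copy of $\phi_a$ has new offset $-p_a$, and the claim follows.

Fourth, we determine the singlets. By (\ref{inv}), each row of a Yukawa matrix of $\phi_a$ is a left eigenvector of $B$. The eigenvalue is $-p_a$ for $L_\alpha$, $-x-p_a$ for $\Psi_3$, and $-y+p_a$ for $\Psi_i$. Take one copy of each $\phi_a$, with $a\in I$ in the case of the leptons. By (\ref{fermions}), there are as many rows as singlets for each value of $X$. The rows therefore form a basis, and they determine $B$. The rows belonging to $\Psi_3\phi_1^\dagger$ and $\Psi_1\phi_2$ both lie in the space of singlets with $X=-2/3$, and generically they are not orthogonal. Since $B$ is Hermitian, their eigenvalues agree. Together with the $[SU(N)_L]^2U(1)$ condition, this gives
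\begin{equation}
\label{xy}
x+p_1=y-p_2,\qquad x+2y=0 .
\end{equation}

Fifth, the neutrino is neutral. An index $a\notin I$ either has $q_a=0$, so that $p_a=p_1$, or is paired with an index $b\notin I$ such that $q_a+q_b=0$, so that $p_a+p_b=2p_1$. The gravitational anomaly is therefore
\begin{equation}
{\rm Tr}\,X'=3\sum_{a\notin I}p_a=3\,(N-|I|)\,p_1 .
\end{equation}
If $|I|<N$, this gives $p_1=0$. If $|I|=N$, the neutral singlets have $X'=-p_1$, and their Majorana mass gives the same result. Hence $p\in F(q)$, and (\ref{xy}) yields $x=2/3$ and $y=-1/3$. We conclude that $Q'=Q[p]$.

In the large sector the operators of Table~\ref{exceptional} are present whenever they are gauge invariant, so $p\in F^*(q)$. Omitting $\Lambda$ for $N=4$ and $\sigma=0$ loses nothing, because $\sigma=q_a-q_b$ then follows from $\sigma=4q_1$ and $q_a=q_b$. This completes the proof of our two main results.

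\medskip
\noindent{\bf (A)} {\it With the minimal Higgs sector and any renormalizable couplings, $Q[p]$ is admissible for every $p\in F(q)$. For generic couplings there is no other admissible operator. Electric charge can therefore be quantized if and only if the set of lepton charges has Freiman dimension $d=1$.}

\medskip
\noindent{\bf (B)} {\it With any Higgs sector and any renormalizable couplings, $Q[p]$ is admissible for every $p\in F^*(q)$. For the large sector with generic couplings there is no other admissible operator. Some Higgs sector therefore quantizes the spectrum $q$ if and only if $F^*(q)=\{q\}$. For $N\geq9$ this is again the condition $d=1$.}
\medskip

Every $Q[p]$ gives the ordinary fermions their observed charges, and $Q$ is the only one with the original values of $\beta,\gamma,\dots$ This recovers the conclusion of \cite{cabarcas}. Every $Q[p]$ is also vector-like, so imposing parity invariance removes none of the free parameters.

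When $d=1$ we can bound the unit of charge. Choose $N-2$ independent additive relations as the rows of an integer matrix. Its kernel is spanned by $(1,\dots,1)$ and $q$. By the identity between complementary minors, the minor obtained by deleting columns $a$ and $b$ equals $\pm D(q_a-q_b)$, with $D>0$ independent of $a$ and $b$. Taking $(a,b)=(1,2)$ shows that $D$ is an integer. Each row has the form $(e_a-e_c)+(e_b-e_d)$, where the $e_a$ are the standard basis vectors. By multilinearity, each minor is a sum of $2^{N-2}$ minors of incidence matrices of directed graphs, and these are $0$ or $\pm1$. Therefore
\begin{equation}
\label{bound}
Dq_a\in\mathbb{Z},\qquad D\,(q_{\max}-q_{\min})\leq2^{N-2}.
\end{equation}
All colorless states thus have charges that are multiples of $e/D$, with $D\leq2^{N-2}$. The bound is attained by $q=(0,-1,-\frac12,\dots,-2^{2-N})$, which is fixed by the relations $2q_{a+1}=q_a+q_1$, $a\geq2$. The determinant estimate is a case of Schinzel's inequality \cite{schinzel}, and bounds of this kind are known for Freiman isomorphisms \cite{konyagin,lev} and for rephasing symmetries of multi-Higgs models \cite{ivanov}.

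We now find all the quantized models with the minimal Higgs sector and $N\leq5$. There are $3N$ quark flavors, so these are the cases in which QCD is asymptotically free. Suppose the $q_a$ take $h$ distinct values, with consecutive gaps $g_1,\dots,g_{h-1}$. A nontrivial additive relation says that two disjoint runs of consecutive gaps have equal sums, and $d=1$ means that these relations fix the gaps up to scale. We list the gap patterns up to reflection. For $h=2$ and $3$ they are $(1)$ and $(1,1)$. For $h=4$, either all gaps are equal or $g_1=g_2+g_3$, and in the latter case the second relation can only be $g_2=g_3$. This gives $(1,1,1)$ and $(2,1,1)$.

For $h=5$, suppose first that the gaps take at most two values. Then they are all equal, or the larger value is the sum of a run of gaps with the smaller value. This gives
\begin{equation}
\label{five1}
(1,1,1,1),\quad(2,1,1,1),\quad(1,2,1,1),\quad(2,2,1,1),\quad(2,1,1,2),\quad(3,1,1,1).
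\end{equation}
Otherwise at most one equality $g_i=g_j$ holds, and we need at least two of the nine other relations. These are
\begin{gather}
R_1:\ g_1=g_2+g_3,\qquad R_2:\ g_1=g_3+g_4,\qquad R_3:\ g_2=g_3+g_4,\nonumber\\
R_4:\ g_1=g_2+g_3+g_4,\qquad R_5:\ g_1+g_2=g_3+g_4,
\end{gather}
and the reflections $\bar R_1,\dots,\bar R_4$. Up to reflection, eight pairs are compatible with positive gaps. The pairs $R_1R_2$, $R_2R_3$ and $R_1\bar R_1$ already imply an equality, so they give only two independent relations, and no three relations are pairwise of this kind. Hence one of the other pairs holds, namely $R_1R_3$, $R_3R_4$, $\bar R_1R_2$, $\bar R_1R_4$ or $R_1R_5$. The gaps are then, respectively,
\begin{gather}
(2s+t,s+t,s,t),\qquad(2s+2t,s+t,s,t),\qquad(s+2t,s,t,s+t),\nonumber\\
(2s+2t,s,t,s+t),\qquad(s+t,s,t,2s),
\end{gather}
with $s,t>0$. A third relation holds only for $s=t$, or for $t=2s$ in the last family. The new patterns are
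\begin{equation}
\label{five2}
(3,2,1,1),\quad(4,2,1,1),\quad(3,1,1,2),\quad(4,1,1,2),\quad(3,1,2,2).
\end{equation}

A pattern becomes a set of charges when we choose which point is the neutrino and which is the electron. There are $h(h-1)$ choices, or half as many if the pattern is symmetric. This gives $m_h=1,3,18,200$ sets for $h=2,3,4,5$. The remaining $N-h$ entries of $q$ repeat values of the set, so the number of quantized spectra is
\begin{equation}
\label{count}
\sum_{h=2}^{N}m_h\binom{N-1}{h-1}=5,\ 30,\ 294\qquad\hbox{for } N=3,\ 4,\ 5 .
\end{equation}

We next allow any Higgs sector. For $N=3$ the five spectra just counted are $q_3=0,-1,1,-2,-\frac12$, and $\sigma=q_3-1$. The first relation of Table~\ref{exceptional} is additive if $a\neq b$. For $a=b$ its solutions are these five values together with $\frac12$ and $2$. The solutions of the second relation are $q_3=0,\frac12,1,2$. The complete list for the 331 models is therefore
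\begin{equation}
\label{three}
\beta=0,\ \pm\frac1{\sqrt3},\ \pm\sqrt3\quad\hbox{(minimal sector)},\qquad
\beta=-\frac2{\sqrt3},\ -\frac5{\sqrt3}\quad\hbox{(larger sectors only)}.
\end{equation}

For $N=4$, consider first $\sigma=q_a-q_b$, which needs (\ref{lambda}). If $q_m=-q_{m'}\neq0$, the sum of the charges equals a single $p_r$ on $F(q)$, and the relation follows from additive ones. Otherwise $q=(0,-1,0,t)$ up to order, and the relation says that $t-1$ is one of $0$, $\pm1$, $\pm t$, $\pm(t+1)$. It fixes $t$ to be $0$, $1$, $2$ or $\frac12$, and only the last two values are new.

There remains $\sigma=4q_a$, which says that one charge is the mean of the four. Subtracting it, we write the charges as $\{0,u,v,w\}$ with $u+v+w=0$. Up to permutations of $u,v,w$, a second independent relation, additive or of the same kind, reduces to $u=0$, $v=u$ or $v=2u$. The first case already has $d=1$. The other two give the shapes $\{0,2,3,3\}$ and $\{0,3,4,5\}$ up to affine maps, with $6$ and $12$ choices of the neutrino and the electron. The total is $30+2+6+12=50$. These spectra are shown in Table~\ref{fifty}, and (\ref{bg}) converts them into values of $\beta$ and $\gamma$.

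\begin{table}[ht]
\caption{\label{fifty}All unordered pairs $(q_3,q_4)$ for which a 341 model can quantize electric charge. The first $30$ are quantized by the minimal Higgs sector, and the last $20$ need a larger one. The shape is the list of lepton charges up to an affine map, and $K=1+\beta^2+\gamma^2$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Shape & $K\leq4$ & $K\geq35/8$\\ \hline
$\{0,0,0,1\}$ & $(0,0)$, $(-1,-1)$ & \\
$\{0,0,1,1\}$ & $(0,-1)$ & \\
$\{0,1,1,2\}$ & $(0,1)$, $(-1,-2)$, $(-\frac12,-\frac12)$ & \\
$\{0,0,1,2\}$ & $(0,-\frac12)$, $(-1,-\frac12)$ & $(1,1)$, $(1,-1)$, $(0,-2)$, $(-2,-2)$\\
$\{0,1,2,3\}$ & $(\frac12,-\frac12)$, $(-\frac12,-\frac32)$, $(-\frac13,-\frac23)$ & $(1,2)$, $(1,-2)$, $(-2,-3)$\\
$\{0,1,2,4\}$ & $(\frac13,-\frac13)$, $(-\frac23,-\frac43)$, & $(1,3)$, $(1,-3)$, $(2,-2)$, $(-2,-4)$,\\
 & $(-\frac14,-\frac12)$, $(-\frac12,-\frac34)$ & $(1,\frac12)$, $(1,-\frac12)$, $(-\frac12,-2)$, $(-\frac32,-2)$\\ \hline
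$\{0,1,1,3\}$ & $(0,\frac12)$ & $(0,2)$\\
$\{0,2,3,3\}$ & $(\frac12,\frac12)$, $(-\frac32,-\frac32)$, $(0,-\frac13)$, $(-\frac23,-1)$ & $(2,-1)$, $(0,-3)$\\
$\{0,3,4,5\}$ & $(\frac13,\frac23)$, $(-\frac43,-\frac53)$, $(\frac14,-\frac14)$, & $(1,4)$, $(1,-4)$, $(3,-2)$, $(-2,-5)$,\\
 & $(-\frac34,-\frac54)$, $(-\frac15,-\frac25)$, $(-\frac35,-\frac45)$ & $(\frac32,-\frac12)$, $(-\frac12,-\frac52)$
\end{tabular}
\end{ruledtabular}
\end{table}

We can now locate the models in the literature. Those discussed in \cite{cabarcas} occupy four entries of the table: $(0,0)$ for model A, $(-1,-1)$ for model B, $(0,-1)$ for models E and F, and $(0,1)$ for the model of \cite{pleitez}. Their values of $\beta$ and $\gamma$ therefore follow from their most general Lagrangians, provided that model A is given neutral singlets or a decuplet to break $L_e-L_\mu$. Of the two 331 models of \cite{romero}, the one with $\beta=0$ appears in (\ref{three}). The one with $\beta=1/(3\sqrt3)$ does not, so its exotic charges can be varied continuously for every Higgs sector and every choice of renormalizable couplings.

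The weak mixing angle restricts the list further. The matching condition for (\ref{charge}) is $1/e^2=K/g^2+1/g_X^2$, where
\begin{equation}
K=2\sum_a\left(q_a-\frac\sigma N\right)^2\geq(q_{\max}-q_{\min})^2 .
\end{equation}
It requires $\sin^2\theta_W<1/K$. If $\sin^2\theta_W\geq0.231$ at the matching scale, the right column of Table~\ref{fifty} is excluded, which leaves $26$ spectra, $15$ of them with the minimal sector. For any $N$, the weaker inequality $\sin^2\theta_W>1/9$ gives $q_{\max}-q_{\min}<3$. Integer lepton charges must then fill two or three consecutive integers, and such sets have $d=1$. Thus every integer spectrum compatible with the weak mixing angle is quantized by the minimal sector with generic couplings, for all $N$.

Some restriction on the scalars is needed for the lists to be finite. Suppose the $q_a$ are any multiples of $1/D$, and add charged singlets $\eta_j$ without VEVs, with $X=j/D$ for $1\leq j\leq D(q_{\max}-q_{\min})$. The couplings $\eta_1\eta_j\eta_{j+1}^\dagger$ and $\phi_a^\dagger\phi_b\eta_j$ then make $p_a-p_b$ proportional to $q_a-q_b$, so that $p=q$. Spectator fields of this kind can therefore enforce any rational spectrum.

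To summarize, we have solved the classical and anomaly conditions of the three-family $SU(3)_c\otimes SU(N)_L\otimes U(1)_X$ models with the whole charge operator unknown. With the minimal Higgs sector, electric charge can be quantized exactly when the lepton charges have Freiman dimension one, and the unit of charge is then at least $e/2^{N-2}$. Other scalars that generate fermion masses change this condition only for $N\leq8$, through the relations of Table~\ref{exceptional}. In the 341 models, $\beta$ and $\gamma$ can be derived for the $50$ spectra of Table~\ref{fifty}, and for every other spectrum a continuous dequantization of the exotic charges remains.

\end{document}
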